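\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\ve{\varepsilon}

\title{A short proof of the $L_1$ lower bound for combinations of products of independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lata{\l}a proved that, for partial products of nondegenerate i.i.d.\ nonnegative random variables with mean one,
the $L_1$-norm of a linear combination with vector coefficients is equivalent to the $l_1$-norm of the coefficients.
We derive this in a few lines by interchanging two adjacent factors and applying a Bessel inequality to the square
roots of the products. A variant of the argument gives his theorem for non-identically distributed factors, with a
better constant and without the tail assumption.
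\end{abstract}

\section{Introduction and Main Results}

Given independent nonnegative random variables $X_1,X_2,\ldots$ with mean one, write
\[
R_0:=1,\qquad R_i:=X_1X_2\cdots X_i\quad (i\geq 1).
\]
For vectors $v_i$ in a normed space $(F,\|\ \|)$, the triangle inequality bounds $\Ex\|\sum_i v_iR_i\|$ from above
by $\sum_i\|v_i\|$. Wojciechowski asked whether a matching lower bound holds for nondegenerate i.i.d.\ factors and
scalar coefficients. Lata{\l}a \cite[Theorem 4]{La} proved that it does, even for vector coefficients.
Here is his theorem, with the constant that our proof produces.

\begin{thm}
\label{thm:iid}
Suppose that $X_1,X_2,\ldots$ are i.i.d.\ and nonnegative, $\Ex X_1=1$ and $\Pr(X_1=1)<1$. Put
$\lambda:=\Ex\sqrt{X_1}<1$ and $\delta:=\Ex\sqrt{|X_1-X_2|}>0$. Then all $v_0,\ldots,v_n\in F$ satisfy
\[
\Ex\bigg\|\sum_{i=0}^nv_iR_i\bigg\|\geq \frac{\delta^2(1-\lambda)}{8}\sum_{i=0}^n\|v_i\|.
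\]
\end{thm}

The proof in \cite{La} is an induction on $n$ with a strengthened hypothesis. It uses five auxiliary lemmas,
a case distinction, a truncation and blocks of suitably chosen length. Damek, Lata{\l}a, Nayar and Tkocz \cite{DLNT}
extended the theorem to $L_p$, $p>0$, by the same inductive scheme. Bonami, Lata{\l}a, Nayar and Tkocz \cite{BLNT}
treated Riesz products, and their $L_1$ estimate is deduced from \cite{La}. We know of no earlier proof that avoids
this induction.

Our argument has two steps. Let $S=\sum_i v_iR_i$. Interchanging $X_j$ and $X_{j+1}$ changes only one term of $S$,
and this shows that the inner product of $\sqrt{\|S\|}$ with $\sqrt{R_{j-1}}$ in $L_2$ is at least a constant times
$\sqrt{\|v_j\|}$. The functions $\sqrt{R_j}$ are almost orthogonal, so a Bessel inequality adds up these bounds.

The same plan works when the factors have different distributions.

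\begin{thm}
\label{thm:noniid}
Suppose that $X_1,\ldots,X_n$, $n\geq 1$, are independent and nonnegative, and that for every $i$,
\begin{equation}
\label{ass}
\Ex X_i=1,\qquad \Ex\sqrt{X_i}\leq\lambda<1,\qquad \Ex|X_i-1|\geq\mu>0.
\end{equation}
Then all $v_0,\ldots,v_n\in F$ satisfy
\[
\Ex\bigg\|\sum_{i=0}^nv_iR_i\bigg\|\geq \frac{\mu(1-\lambda)}{20}\sum_{i=0}^n\|v_i\|.
\]
\end{thm}

The parameter $\lambda$ can be eliminated.

\begin{cor}
\label{cor:mu}
If $X_1,\ldots,X_n$ are independent and nonnegative, with $\Ex X_i=1$ and $\Ex|X_i-1|\geq\mu>0$, then
all $v_0,\ldots,v_n\in F$ satisfy
\[
\Ex\bigg\|\sum_{i=0}^nv_iR_i\bigg\|\geq \frac{\mu^3}{160}\sum_{i=0}^n\|v_i\|.
\]
\end{cor}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\mu^2\leq \Ex\big(\sqrt{X_i}-1\big)^2\,\Ex\big(\sqrt{X_i}+1\big)^2\leq 8\big(1-\Ex\sqrt{X_i}\big),
\]
so Theorem \ref{thm:noniid} applies with $\lambda=1-\mu^2/8$.
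\end{proof}

This recovers both quantitative theorems of \cite{La}. Theorem 3 there assumes \eqref{ass} and a uniform tail
condition, and has the constant $\mu^3/(512k)$, where the integer $k\geq 1$ depends on $\lambda$, $\mu$ and the tails.
Corollary \ref{cor:mu} is therefore stronger. Theorem 1 there assumes \eqref{ass} and has the constant
$\min\{\mu,1\}q/64$, where $q=\min_{i\leq n}\Pr(X_i\leq\ve)$ for a certain $\ve\leq 1/256$. Since
\[
1-\Ex\sqrt{X_i}=\frac12\Ex\big(1-\sqrt{X_i}\big)^2\geq\frac12\Big(\frac{15}{16}\Big)^2q\geq\frac25q,
\]
Theorem \ref{thm:noniid} gives the constant $\mu q/50$.

\medskip
\noindent
{\bf Example.} For vector coefficients the order $\mu^3$ in Corollary \ref{cor:mu} is optimal.
Let $0<\mu\leq1$, let $X_i=1\pm\mu$ with equal probabilities, and put $m=\lceil\mu^{-2}\rceil$. With
$u_0,\ldots,u_{m-1}$ the standard basis of $l_\infty^m$, consider $S=\sum_{k<m}u_k(R_{2k+1}-R_{2k})$.
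The norms of the coefficients add up to $2m\geq 2\mu^{-2}$, whereas Doob's $L_2$ inequality gives
\[
\Ex\|S\|=\mu\,\Ex\max_{k<m}R_{2k}\leq 2\mu(1+\mu^2)^{m-1}\leq 2e\mu.
\]
So no constant larger than $e\mu^3$ is possible.

\medskip

Several ingredients have earlier sources. The parameters $\lambda$ and $\mu$ come from \cite{La}, as does the idea
of isolating $v_j$ by means of the two variables $X_j,X_{j+1}$. In \cite[Lemma 13]{La} that idea gives a lower bound
by $\max_j\|v_j\|$. Studying product measures through the square roots of their densities is the method of Kakutani
\cite{Ka}. Lemma \ref{lem:bessel} below is Bombieri's form of Bessel's inequality \cite{Bo}, and we include its proof.
What we add is the combination of these tools that replaces the induction. No outside result is needed for
Theorems \ref{thm:iid} and \ref{thm:noniid}, and Theorem \ref{thm:iid} is proved entirely in Section \ref{sec:iid}.

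\section{Proof of Theorem \ref{thm:iid}}
\label{sec:iid}

All random vectors below lie in the span of $v_0,\ldots,v_n$, so there are no issues of measurability.

\begin{lem}
\label{lem:bessel}
Let $f,g_1,\ldots,g_n\in L_2$ be nonnegative, with $\sum_{l}\Ex g_jg_l\leq B$ for every $j$. Then
$\sum_{j}(\Ex fg_j)^2\leq B\,\Ex f^2$.
\end{lem}

\begin{proof}
Put $b_j:=\Ex fg_j$ and $G:=\sum_jb_jg_j$. From $b_jb_l\leq (b_j^2+b_l^2)/2$ we get $\Ex G^2\leq B\sum_jb_j^2$.
Hence $(\sum_jb_j^2)^2=(\Ex fG)^2\leq \Ex f^2\cdot B\sum_jb_j^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
Multiplying the sum by an independent copy of $X_1$ preserves its $L_1$-norm and, after renumbering, gives a sum of
the same kind with no constant term. So it suffices to consider $S=\sum_{i=1}^nv_iR_i$.

Fix $1\leq j\leq n$, and let $S'$ be obtained from $S$ by interchanging $X_j$ and $X_{j+1}$. The only product
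affected is $R_j$, so $S-S'=v_jR_{j-1}(X_j-X_{j+1})$ and
\[
\sqrt{\|v_j\|\,R_{j-1}\,|X_j-X_{j+1}|}\leq\sqrt{\|S\|}+\sqrt{\|S'\|}.
\]
Multiply by $g_j:=\sqrt{R_{j-1}}$ and take expectations. The pairs $(S,g_j)$ and $(S',g_j)$ have the same law, and
$R_{j-1}$ has mean one and is independent of $(X_j,X_{j+1})$. Therefore
\begin{equation}
\label{eq:swap}
\delta\sqrt{\|v_j\|}\leq 2\,\Ex\big(\sqrt{\|S\|}\,g_j\big).
\end{equation}
For $j\leq l$ we have $g_jg_l=R_{j-1}\sqrt{X_j\cdots X_{l-1}}$, so $\Ex g_jg_l=\lambda^{l-j}$. Thus
Lemma \ref{lem:bessel} applies with $f=\sqrt{\|S\|}$ and $B=2/(1-\lambda)$. Squaring \eqref{eq:swap} and summing
over $j$ gives
\[
\delta^2\sum_{j=1}^n\|v_j\|\leq\frac{8}{1-\lambda}\,\Ex\|S\|.\qedhere
\]
\end{proof}

\noindent
{\bf Remark.} The same proof yields the lower bound of \cite[Theorem 1]{DLNT} for every $p>0$. Let the $X_i$ be
real and i.i.d., with $\Ex|X_1|^p=1$ and $|X_1|$ nondegenerate. Replace square roots by powers $p/2$, so that
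$g_j=|R_{j-1}|^{p/2}$, $\lambda=\Ex|X_1|^{p/2}<1$ and $\delta=\Ex|X_1-X_2|^{p/2}>0$. Using
$(a+b)^{p/2}\leq2^{p/2}(a^{p/2}+b^{p/2})$ for $a,b\geq0$, we obtain
\[
\Ex\bigg\|\sum_{i=0}^nv_iR_i\bigg\|^p\geq\frac{\delta^2(1-\lambda)}{2^{p+3}}\sum_{i=0}^n\|v_i\|^p.
\]
For $p=1$ this includes the case of symmetric factors, \cite[Corollary 5]{La}.

\section{Proof of Theorem \ref{thm:noniid}}

As before, multiplication by an independent copy of $X_1$ reduces the problem to $S=\sum_{i=1}^nv_iR_i$. We add one
more independent copy of $X_1$, called $X_{n+1}$. For $1\leq j\leq n$, let $\Ex_j$ denote integration with respect to
$X_j$ and $X_{j+1}$, with the other variables held fixed.

The first lemma takes the place of the interchange of factors.

\begin{lem}
\label{lem:local}
For $1\leq j\leq n$ we have $\Ex_j\|S\|\geq\frac{\mu}{4}\|v_j\|R_{j-1}$.
\end{lem}

\begin{proof}
Let $s_i:=\operatorname{sgn}(X_i-1)$ and $\varphi_i:=(s_i-\Ex s_i)/\Ex|X_i-1|$. Then $|\varphi_i|\leq2/\mu$,
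$\Ex\varphi_i=0$ and $\Ex\varphi_iX_i=\Ex\varphi_i(X_i-1)=1$. By independence, $\psi:=\varphi_j-\varphi_{j+1}$ satisfies
\[
\Ex\psi=0,\qquad \Ex\psi X_j=1,\qquad \Ex\psi X_jX_{j+1}=0.
\]
Write $S=U+v_jR_{j-1}X_j+VX_jX_{j+1}$, where $U$ and $V$ do not involve $X_j,X_{j+1}$. Then
$\Ex_j(\psi S)=v_jR_{j-1}$, and it remains to use $|\psi|\leq4/\mu$.
\end{proof}

Next we modify the functions $g_j$. Put $h_j:=\|S\|/\Ex_j\|S\|$, with $h_j:=1$ where the denominator vanishes, and
\[
g_j:=\sqrt{R_{j-1}h_j}.
\]
Almost surely $\|S\|=h_j\Ex_j\|S\|$ and $\Ex_jh_j=1$. The latter identity gives
\begin{equation}
\label{eq:h}
\Ex Wh_j=\Ex W\quad\mbox{for every nonnegative function $W$ of }(X_i)_{i\neq j,j+1}.
\end{equation}
In particular $\Ex g_j^2=1$. The next lemma is an instance of the classical fact that the Hellinger affinity of two
measures is at most that of their marginals.

\begin{lem}
\label{lem:gram}
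If $l\geq j+2$, then $\Ex g_jg_l\leq\lambda^{l-j-2}$.
\end{lem}

\begin{proof}
Let $M:=\sqrt{X_{j+2}\cdots X_{l-1}}$, with $M=1$ if $l=j+2$. Since $R_{l-1}=R_{j+1}M^2$,
\[
g_jg_l=M\sqrt{R_{j-1}h_j\cdot R_{j+1}h_l}\leq\tfrac12MR_{j-1}h_j+\tfrac12MR_{j+1}h_l.
\]
The variable $MR_{j-1}$ does not involve $X_j,X_{j+1}$, and $MR_{j+1}$ does not involve $X_l,X_{l+1}$.
By \eqref{eq:h} and independence, the right-hand side has expectation $\Ex M\leq\lambda^{l-j-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noniid}]
Multiplying the inequality of Lemma \ref{lem:local} by $h_j$ gives $\|S\|\geq\frac{\mu}{4}\|v_j\|g_j^2$. As
$\Ex g_j^2=1$, it follows that
\[
\Ex\big(\sqrt{\|S\|}\,g_j\big)\geq\Big(\frac{\mu}{4}\|v_j\|\Big)^{1/2}.
\]
For $|l-j|\leq1$ the Cauchy--Schwarz inequality gives $\Ex g_jg_l\leq1$. Together with Lemma \ref{lem:gram}
this yields $\sum_l\Ex g_jg_l\leq3+\frac{2}{1-\lambda}\leq\frac{5}{1-\lambda}$. By Lemma \ref{lem:bessel},
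\[
\frac{\mu}{4}\sum_{j=1}^n\|v_j\|\leq\frac{5}{1-\lambda}\,\Ex\|S\|.\qedhere
\]
\end{proof}

\end{document}
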